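\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title{The exact rate of Lasserre's hierarchy on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K=\{x\in\R^n : \ell_1(x)\ge0,\dots,\ell_M(x)\ge 0\}$ be a polytope. For a polynomial $f$, Lasserre's bound $f_{(r)}$ is the supremum of all $t$ such that $f-t=S_0+\sum_i S_i\ell_i$, where the $S_i$ are sums of squares and all summands have degree at most $r$. We prove that, on every polytope,
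\[
\tag{$\ast$} \min_K f-f_{(r)}=O(r^{-4}),
\]
and that, on every polytope of dimension at least $2$, this order is attained by a quadratic polynomial.

Estimate $(\ast)$ was recently obtained for constraints whose active gradients are linearly independent, a condition that no description of a non-simple polytope satisfies. We show that, in an Archimedean system, only the nonlinear constraints need to be independent (modulo the affine ones), and only at the minimizers. The main tool is a decomposition of Fefferman--Phong type on arbitrary polyhedral cones, whose pieces are approximated by polynomials at scales like those in the theory of doubling weights.
\end{abstract}

\section{Introduction and main results}

Let $\ell_i$ be affine functions and $g_j$, $h_l$ be polynomials on $\R^n$, finitely many in all, and suppose that the set
\[
K:=\{x\in\R^n : \ell_i(x)\ge0,\ g_j(x)\ge0,\ h_l(x)=0 \text{ for all } i,j,l\}
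\]
is nonempty. The truncated quadratic module $\M_r$ consists of the polynomials
\[
S_0+\sum_i S_i\ell_i+\sum_j S_j'g_j+\sum_l T_lh_l,
\]
where $S_0,S_i,S_j'$ are sums of squares of polynomials, $T_l$ are polynomials, and every summand has degree at most $r$. The module $\M:=\bigcup_r\M_r$ is called Archimedean if $R-|x|^2\in\M$ for some $R>0$. In that case, for each polynomial $q$, both $c+q$ and $c-q$ belong to $\M$ if $c$ is large. We put
\[
f_{\min}:=\min_K f \qquad\text{and}\qquad f_{(r)}:=\sup\{t\in\R : f-t\in\M_r\}.
\]
The numbers $f_{(r)}$ form Lasserre's hierarchy \cite{las}. They can be computed by semidefinite programming, and they tend to $f_{\min}$ in the Archimedean case by Putinar's theorem \cite{put}.

Below, $\|f\|$ is the largest modulus of a coefficient of $f$, $\|f\|_E$ is the uniform norm on $E$, and $\R_+:=[0,\infty)$. The letter $c$ stands for positive constants, which can change from one occurrence to the next and never depend on $r$. A family of functions is bounded in $C^\infty(U)$ if its derivatives of each fixed order are uniformly bounded on $U$.

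The speed at which $f_{(r)}$ approaches $f_{\min}$ has been studied extensively. We refer to the survey \cite{ls}, whose Section 4 asks for lower estimates that match the upper ones and apply to more general sets. The rate $O(r^{-2})$ on the sphere is due to Fang and Fawzi \cite{ff}. On the cube, Baldi and Slot \cite{bs} proved the upper estimate $O(r^{-1})$ and a lower estimate of order $r^{-8}$, and Gribling, de Klerk and Vera \cite{gkv} improved the former to $O(r^{-2}\log^3r)$. For general polytopes, Tran and Toh \cite{tt} obtained $O(r^{-1})$ for the stronger hierarchy in which products of constraints are allowed. Degree bounds for general sets can be found in \cite{bmp,hkvz,zg}.

The closest result to ours is due to Blomenhofer, Gribling, Henrion, Korda, Kumar, Magron, Slot, Vargas and Vera \cite[Theorem 2.10 and Section 2.4]{opt}. Recall that the linear independence constraint qualification (LICQ) holds at $x\in K$ if the gradients of the constraints vanishing at $x$ are linearly independent.

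\begin{theorema}\label{thmA}
If $\M$ is Archimedean and LICQ holds on $K$, then $f_{\min}-f_{(r)}=O(r^{-4})$ for every polynomial $f$.
\end{theorema}

A polytope has a description satisfying LICQ only if it is simple. Hence Theorem~\ref{thmA} covers cubes and simplices, but not the square pyramid, the $\ell_1$-ball in dimension $n\ge3$, or the set of doubly stochastic matrices of order at least $3$. As far as we know, no rate better than $r^{-2}$ was available for a general polytope. We determine the exact order in all cases.

\begin{theorem}\label{main}
Suppose that $K=\{x\in\R^n:\ell_i(x)\ge0,\ 1\le i\le M\}$ is nonempty and bounded.

{\rm(a)} For every $d\in\N$, there are $c$ and $r_0$, depending only on $d$ and the $\ell_i$, such that, for all polynomials $f$ of degree at most $d$,
\begin{equation}\label{upper}
f_{\min}-f_{(r)}\le c\|f\|\,r^{-4},\qquad r\ge r_0 .
\end{equation}

{\rm(b)} If $\dim K\ge2$, then there are a quadratic polynomial $f$ and $c>0$ such that $f_{\min}-f_{(r)}\ge c\,r^{-4}$ for all $r\in\N$.
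\end{theorem}

In particular, a polynomial of degree at most $d$ that is positive on a polytope belongs to $\M_r$ as soon as $r\ge c(\|f\|/f_{\min})^{1/4}$, and the exponent $1/4$ cannot be lowered if $\dim K\ge2$.

Part (a) is a special case of a result that also contains Theorem~\ref{thmA}.

\begin{definition}
A point $x\in K$ is regular if the gradients at $x$ of all $h_l$ and of those $g_j$ that vanish at $x$ are linearly independent modulo the span of the gradients of those $\ell_i$ that vanish at $x$.
\end{definition}

Nothing is required of the $\ell_i$ themselves, so affine equations can be written as pairs of inequalities. A point at which LICQ holds is regular. So is every point of the intersection of a polyhedral cone with the unit sphere or the unit ball.

\begin{theorem}\label{general}
Suppose that $\M$ is Archimedean. If all minimizers of $f$ on $K$ are regular, then $f_{\min}-f_{(r)}=O(r^{-4})$. If all points of $K$ are regular, then \eqref{upper} holds with $c$ and $r_0$ depending only on $d$ and the constraints.
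\end{theorem}

Theorem~\ref{main} is not a consequence of convexity or of the linear error bound for polyhedra. Indeed, the rate can be as slow as $r^{-2}$ for convex quadratic constraints satisfying Slater's condition (Proposition~\ref{example}). Nor can it be transferred from the cube by retracting the orthant smoothly onto the cone at a vertex. The differential of such a retraction would be a nonnegative idempotent matrix, and the nonnegative vectors in the range of such a matrix form a simplicial cone.

Our approximation step parallels Kopotun's work on doubling weights \cite[Sections 2--6]{kop}, which builds on Mastroianni and Totik \cite{mt}. There, a weight is made essentially constant at the scale $\rho_n(x)=n^{-1}\sqrt{1-x^2}+n^{-2}$, and its $p$th root is approximated by polynomials. The local errors can be summed because the weight grows at most like a power of the distance measured in that scale, while the polynomial kernels decay faster than this power. A similar mechanism appears here with $p=2$. The pieces of $f-f_{\min}$ are the functions whose roots are taken, and the constraints, suitably normalized, are the weights of power growth.

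The pieces are produced by the stopping time argument and the completion of squares of Fefferman and Phong \cite{fp} (see also \cite{bony}). The new ingredient is a reduction step at a non-simple face, which combines strict complementarity with a positive projection of the cone onto a face. The existence of such projections for polyhedral cones is known, see \cite{blp}. Theorem~\ref{thmA} is not used in the proofs.

Section~\ref{scales} introduces the local scales and the representations we work with, and Section~\ref{decomp} shows that positive functions on polyhedra have such representations. A Jackson type estimate is derived in Section~\ref{jackson}. Section~\ref{uppersec} contains the proofs of Theorems~\ref{general} and \ref{main}(a). In Section~\ref{lowersec}, the lower estimates are deduced from a weighted Bernstein type inequality.

\section{Local scales and representations}\label{scales}

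Let $k,m\ge0$. We write the points of $X:=\R^k\times\R^m$ as $z=(u,y)$ and put $X_+:=\R^k\times\R_+^m$. For $0<\sigma\le1$, let
\[
\rho_\sigma(t):=\sigma\sqrt t+\sigma^2,\qquad t\ge0 .
\]
This is the analog for the half-line of the quantity $\rho_n$ above, with $\sigma$ in place of $1/n$. For a smooth function $a$ and $z\in X_+$, we set
\[
[a]_\sigma(z):=\max_{|\alpha|+|\beta|\le4}\ \sigma^{|\alpha|}\prod_{i=1}^m\rho_\sigma(y_i)^{\beta_i}\,\bigl|\partial_u^\alpha\partial_y^\beta a(z)\bigr| .
\]
This quantity is nondecreasing in $\sigma$, and $[ab]_\sigma\le16[a]_\sigma[b]_\sigma$ by the Leibniz formula.

\begin{definition}\label{defrep}
Let $W$ be an affine subspace of $X$, let $U$ be a bounded, relatively open subset of $X_+$, and let $A\ge1$. A term of scale $\sigma$ and size $A$ is a function on $U$ of one of the forms
\begin{align*}
&\sigma^4a^2\lambda, &&\text{where } \lambda=c_0+c_1y_1+\dots+c_my_m \text{ with all } c_i\ge0,\\
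&\sigma^4a\lambda, &&\text{where } \lambda \text{ is affine and vanishes on } W,
\end{align*}
with $a\in C^\infty(U)$ and $[a]_\sigma\le A$, $[\lambda]_\sigma\le A$ on $\supp a$. We call these terms positive and null, respectively.

A function is $A$-representable on $U$ (relative to $W$) if it is a finite sum of terms of size $A$ and arbitrary scales in $(0,1]$, and every point of $U$ belongs to $\supp a$ for at most $A$ of these terms.
\end{definition}

Representability is preserved when $U$ shrinks or $A$ grows. If $a$ ranges over a bounded subset of $C^\infty(U)$, then $a^2$, $a^2y_i$ and $a\lambda$ (with a fixed $\lambda$ vanishing on $W$) are terms of scale $1$ and bounded size. We will use three further operations.

\begin{lemma}\label{ops}
{\rm(a)} If $F$ has an $A$-representation on $U$ in which all scales are at most $\mu$, and $[\phi]_\mu\le B$ on $U$, then $\phi^2F$ is $c$-representable on $U$, where $c=c(A,B)$.

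{\rm(b)} Let $T:X\to\tilde X=\R^{\tilde k}\times\R^{\tilde m}$ have the form $T(u,y)=(\tilde u(u,y),\Pi y)$, where $\tilde u$ is affine and $\Pi$ is a matrix with nonnegative entries. Suppose that $T(W)\subset\tilde W$ and $T(U)\subset\tilde U$. If $F$ is $A$-representable on $\tilde U$ relative to $\tilde W$, then $F\circ T$ is $c$-representable on $U$ relative to $W$, where $c=c(A,T,U)$.

{\rm(c)} Let $W=\R^k\times W'$, where $W'$ is a linear subspace of $\R^m$, and let $D(u,y)=(u_0+\mu u,\mu^2y)$ with $0<\mu\le1$. If $\mu^{-4}F\circ D$ is $A$-representable on $U$, then $F$ has an $A$-representation on $D(U)$ in which all scales are at most $\mu$.
\end{lemma}

\begin{proof}
For (a), replace $a$ by $\phi a$ in the positive terms and by $\phi^2a$ in the null terms.

In (b), composition with $T$ preserves both classes of functions $\lambda$ and does not increase the overlap of the supports. Write $\tilde y=\Pi y$ and $\Pi=(\pi_{ji})$. Since $U$ is bounded, $\rho_\sigma(y_i)\le c\sigma$ on $U$. If $\pi_{ji}>0$, then $\tilde y_j\ge\pi_{ji}y_i$, and so $\rho_\sigma(y_i)\le c\rho_\sigma(\tilde y_j)$. The chain rule now gives $[a\circ T]_\sigma\le c\,[a]_\sigma\circ T$ for every smooth $a$, which proves (b).

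For (c), note that $D(W)=W$ and $\rho_{\mu\sigma}(\mu^2t)=\mu^2\rho_\sigma(t)$. Thus $[a\circ D^{-1}]_{\mu\sigma}\circ D=[a]_\sigma$, and a term of scale $\sigma$ turns into a term of scale $\mu\sigma$ and the same size.
\end{proof}

\section{Positive functions on polyhedral cones}\label{decomp}

We need the strict complementarity theorem of Goldman and Tucker (see \cite[Section 7.9]{sch}) in the following form.

\begin{lemma}\label{gt}
Let $W'$ be a linear subspace of $\R^m$, and let $\ell$ be a linear form that is nonnegative on $C:=W'\cap\R_+^m$. Then there are $b\in\R_+^m$ and $w\in C$ such that $\ell(y)=b\cdot y$ for $y\in W'$ and, for every $i$, exactly one of $b_i$ and $w_i$ is positive.
\end{lemma}

In the next theorem, it is essential that $A$ does not depend on a positive lower bound for $F$.

\begin{theorem}\label{fpthm}
Let $W$ be a linear subspace of $X$, let $U$ be a neighborhood of $0$ in $X$, and let $\F$ be a bounded subset of $C^\infty(U)$ whose members are positive on $W\cap X_+\cap U$. Then there are a neighborhood $U'$ of $0$ and a constant $A$ such that every $F\in\F$ is $A$-representable on $U'\cap X_+$.
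\end{theorem}

\begin{proof}
We use induction, assuming the theorem for all pairs $(\tilde k,\tilde m)$ with $\tilde m<m$, or with $\tilde m=m$ and $\tilde k<k$. (For $k=m=0$, the argument below uses no hypothesis.) All constants are uniform over $\F$.

\medskip\noindent{\it Step 1: a normal form.}
Let $W'$ be the image of $W$ under $(u,y)\mapsto y$. Fix a complement $N$ of $W'$ in $\R^m$, and let $P$ be the projection onto $W'$ along $N$. Put $W_0:=\{u:(u,0)\in W\}$ and $k':=\dim W_0\le k$, and choose a linear map $L:\R^k\to\R^{k'}$ that is bijective on $W_0$. Then $T(u,y):=(Lu,y)$ maps $W$ bijectively onto $\R^{k'}\times W'$. Denoting the inverse of this bijection by $R$, we set
\[
\tilde F(\tilde u,y):=F(R(\tilde u,Py)).
\]
Near $0$, the functions $\tilde F$ satisfy the assumptions of the theorem relative to $\R^{k'}\times W'$. The difference $F-\tilde F\circ T$ vanishes on $W$ near $0$, so by Taylor's formula it is a sum of boundedly many null terms of scale $1$ and bounded size there. By Lemma~\ref{ops}(b), it suffices to represent $\tilde F$.

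We may therefore assume that $W=\R^k\times W'$ and that every $F\in\F$ is constant in the directions of $\{0\}\times N$. After a fixed dilation and multiplication by a fixed constant, we may also assume that $U=(-4,4)^{k+m}$ and that all derivatives of $F$ of order at most $3$ are bounded by $1$.

\medskip\noindent{\it Step 2: the scale of $F$.}
The weight of a multi-index $\gamma=(\alpha,\beta)$, corresponding to $\partial^\gamma=\partial_u^\alpha\partial_y^\beta$, is $\langle\gamma\rangle:=|\alpha|+2|\beta|$. For $z=(u,y)\in U\cap X_+$, define
\[
\mu_F(z):=\max\Bigl\{\sqrt{y_1},\dots,\sqrt{y_m},\ \max_{\langle\gamma\rangle\le3}|\partial^\gamma F(z)|^{1/(4-\langle\gamma\rangle)}\Bigr\},
\]
and write $\mu=\mu_F$. On $\Omega:=[-1,1]^k\times[0,1]^m$, the function $\mu$ is continuous and at most $1$. It is positive there because $F(u,0)>0$. For $z=(u,y)\in\Omega$, put
\[
D_z(u',y'):=\bigl(u+\mu(z)u',\,\mu(z)^2y'\bigr),\qquad G_z:=\mu(z)^{-4}F\circ D_z,
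\]
and $v_z:=D_z^{-1}z\in\{0\}\times[0,1]^m$. We consider $G_z$ on $B:=(-2,2)^{k+m}$. It is positive on $W\cap X_+\cap B$ and constant in the directions of $\{0\}\times N$.

Since $\partial^\gamma G_z=\mu(z)^{\langle\gamma\rangle-4}(\partial^\gamma F)\circ D_z$, each derivative with $\langle\gamma\rangle\ge4$ is uniformly bounded on $B$. The remaining derivatives are bounded by $1$ at $v_z$, and hence are uniformly bounded on $B$ by descending induction on $|\gamma|$. Thus the functions $G_z$, with $F\in\F$ and $z\in\Omega$, form a bounded subset of $C^\infty(B)$.

We also have $\mu_{G_z}=\mu(z)^{-1}\mu\circ D_z$. In particular,
\begin{equation}\label{normal}
\mu_{G_z}(v_z)=1 .
\end{equation}
By equicontinuity, there is $\eta_0\in(0,1)$ such that
\begin{equation}\label{slow}
\frac12\le\frac{\mu(D_zz')}{\mu(z)}\le2\qquad\text{if } z'\in X_+ \text{ and } |z'-v_z|_\infty\le\eta_0 .
\end{equation}

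\medskip\noindent{\it Step 3: local representations.}
We claim that there are $\eta\in(0,\eta_0]$ and $A$ such that every $G_z$ is $A$-representable on $\{z'\in X_+:|z'-v_z|_\infty<\eta\}$.

Otherwise, there is a sequence of pairs $(G_\nu,v_\nu)$ of the form $(G_z,v_z)$ such that $G_\nu$ is not $\nu$-representable on the $1/\nu$-neighborhood of $v_\nu$ in $X_+$. Passing to a subsequence, we may assume that $v_\nu\to v$ and that $G_\nu\to G$ with all derivatives on compact subsets of $B$. The limit $G$ is nonnegative on $W\cap X_+\cap B$, is constant in the directions of $\{0\}\times N$, and satisfies $\mu_G(v)=1$ by \eqref{normal}. To get a contradiction, it is enough to represent all $G_\nu$ with large $\nu$ on one neighborhood of $v$ with one constant. There are five cases.

\smallskip\noindent{\it Case 1: $v\notin W$.}
Take a linear form $\lambda$ that vanishes on $W$ and has $\lambda(v)=1$. Near $v$, the function $G_\nu=(G_\nu/\lambda)\lambda$ is a null term of scale $1$ and bounded size.

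\smallskip\noindent{\it Case 2: $v\in W$ and $v\ne0$.}
Write $v=(0,y^*)$ and $J:=\{i:y_i^*=0\}$, so that $|J|<m$. We regard the remaining coordinates as free variables by putting
\[
T(u,y):=\bigl((u,(y_i-y_i^*)_{i\notin J}),\ y_J\bigr)\in\R^{k+m-|J|}\times\R^{|J|}.
\]
Then $T(v)=0$, the subspace $T(W)$ is linear, and near $v$ the conditions $y\in\R_+^m$ and $y_J\in\R_+^{|J|}$ are equivalent. The induction hypothesis applies to the family $G_\nu\circ T^{-1}$, and Lemma~\ref{ops}(b) gives the required representations.

\smallskip\noindent{\it Case 3: $v=0$ and $G(0)>0$.}
Near $0$ and for large $\nu$, the function $G_\nu=(\sqrt{G_\nu})^2$ is a positive term of scale $1$ and bounded size.

\smallskip\noindent{\it Case 4: $v=0$, $G(0)=0$, and $\partial_{u_l}^2G(0)>0$ for some $l$.}
Write $t=u_l$, and let $\bar z$ collect the other variables. Since $G(u,0)\ge0$, we have $\partial_tG(0)=0$. Choose $\tau,c_0>0$ such that $\partial_t^2G>c_0$ on $[-\tau,\tau]^{k+m}$, and then $\tau'\in(0,\tau]$ such that
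\[
\partial_tG(-\tau,\bar z)<0<\partial_tG(\tau,\bar z)\qquad\text{for } |\bar z|_\infty\le\tau'.
\]
The same inequalities hold for $G_\nu$ if $\nu$ is large. Hence the equation $\partial_tG_\nu(t,\bar z)=0$ has a unique solution $t=\xi_\nu(\bar z)\in(-\tau,\tau)$, and the functions $\xi_\nu$ are bounded in $C^\infty$ by the implicit function theorem. By Taylor's formula,
\[
G_\nu=H_\nu(\bar z)+\bigl((t-\xi_\nu)\sqrt{E_\nu}\bigr)^2,
\]
where $H_\nu(\bar z):=G_\nu(\xi_\nu(\bar z),\bar z)$ and
\[
E_\nu:=\int_0^1(1-s)\,\partial_t^2G_\nu\bigl(\xi_\nu+s(t-\xi_\nu),\bar z\bigr)\,ds\ge c_0/2 .
\]
The square is a positive term of scale $1$ and bounded size. The functions $H_\nu$ are bounded in $C^\infty$ and positive on $\R^{k-1}\times(W'\cap\R^m_+)$ near $0$. They are therefore covered by the induction hypothesis for $(k-1,m)$ and Lemma~\ref{ops}(b).

\smallskip\noindent{\it Case 5: $v=0$, $G(0)=0$, and $\partial_{u_l}^2G(0)=0$ for all $l$.}
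The function $G(\cdot,0)$ is nonnegative, so its Hessian at $0$ is positive semidefinite. Having zero diagonal, this Hessian vanishes, and so $G(u,0)=O(|u|^4)$. The linear form $\ell(y):=\nabla_yG(0)\cdot y$ is nonnegative on $C:=W'\cap\R_+^m$. Let $b$ and $w$ be given by Lemma~\ref{gt}, and put $I:=\{i:b_i>0\}$.

We first show that $I\ne\emptyset$. If $I=\emptyset$, then $\ell$ vanishes on $W'$ and on $N$, so $\ell=0$. Also, all coordinates of $w$ are positive, so $C$ spans $W'$. For $u\in\R^k$, $y\in C$ and $s\to0+$,
\[
0\le G(su,s^2y)=s^3\sum_{l,i}\partial_{u_l}\partial_{y_i}G(0)\,u_ly_i+O(s^4).
\]
Replacing $u$ by $-u$, we see that the bilinear form on the right vanishes for $y\in C$, and hence for $y\in W'$. It vanishes for $y\in N$ as well. Thus $\partial^\gamma G(0)=0$ whenever $\langle\gamma\rangle\le3$, which contradicts $\mu_G(0)=1$.

Next, we project $C$ onto its face $\{y\in C:y_I=0\}$. Choose a linear map $R:\R^I\to W'$ such that $(Ry_I)_I=y_I$ for all $y\in W'$. For $y\in\R^m$, define $(\Pi y)_i:=0$ if $i\in I$, and
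\[
(\Pi y)_j:=y_j-(Ry_I)_j+\kappa\, w_j\sum_{i\in I}y_i\qquad\text{if } j\notin I .
\]
Since $w_j>0$ for $j\notin I$, we can fix $\kappa$ so large that all entries of $\Pi$ are nonnegative. Clearly, $\Pi y=y$ if $y_I=0$. For $y\in W'$, the relation $w_I=0$ gives $\Pi y=y-Ry_I+\kappa(\sum_{i\in I}y_i)w$. Hence $\Pi$ maps $W'$ into $W_I:=\{y\in W':y_I=0\}$.

The form $\lambda(y):=\ell(y)-b\cdot y$ vanishes on $W'$. Put $\tilde G_\nu:=G_\nu-\lambda$, so that $\nabla_y\tilde G_\nu(0)\to b$. If $e_i$ are the unit vectors of $\R^m$, then $y-\Pi y=\sum_{i\in I}y_i(e_i-\Pi e_i)$. Consequently, near $0$,
\begin{equation}\label{face}
G_\nu(u,y)=\tilde G_\nu(u,\Pi y)+\sum_{i\in I}y_iE_{\nu,i}(u,y)+\lambda(y),
\end{equation}
where
\[
E_{\nu,i}(u,y):=\int_0^1\nabla_y\tilde G_\nu\bigl(u,\Pi y+s(y-\Pi y)\bigr)\cdot(e_i-\Pi e_i)\,ds .
\]
The vector $b$ vanishes outside $I$, and $\Pi e_i$ vanishes on $I$. Hence $E_{\nu,i}(0)\to b_i>0$, and so $E_{\nu,i}\ge b_i/2$ on a fixed neighborhood of $0$ for large $\nu$. On this neighborhood, the functions $y_i(\sqrt{E_{\nu,i}})^2$ are positive terms and $\lambda$ is a null term, all of scale $1$ and bounded size.

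Finally, the restrictions of $\tilde G_\nu$ to $\{y_I=0\}=\R^k\times\R^{m-|I|}$ satisfy the assumptions of the theorem relative to $\R^k\times W_I$. Since $m-|I|<m$, the induction hypothesis represents them. Lemma~\ref{ops}(b), applied to $(u,y)\mapsto(u,\Pi y)$, then represents the first summand in \eqref{face}. This proves the claim.

\medskip\noindent{\it Step 4: gluing.}
Fix $F\in\F$. For $z=(u,y)\in\Omega$ and $s>0$, let
\[
B(z,s):=\{(u',y')\in X:\ |u'-u|_\infty<s\mu(z),\ |y'-y|_\infty<s\mu(z)^2\}.
\]
By Step 3 and Lemma~\ref{ops}(c), $F$ has an $A$-representation on $B(z,\eta)\cap X_+$ with scales at most $\mu(z)$.

Choose a maximal family of points $z_i\in\Omega$ for which the boxes $B(z_i,\eta/20)$ are disjoint, and write $\mu_i:=\mu(z_i)$. The family is finite because $\min_\Omega\mu>0$. For any $z\in\Omega$, the box $B(z,\eta/20)$ meets some $B(z_i,\eta/20)$. Then $\mu(z)\le2\mu_i$: indeed, if $\mu(z)>\mu_i$, then $z_i\in B(z,\eta)$ and \eqref{slow} applies. It follows that $z\in B(z_i,\eta/4)$, and so these boxes cover $\Omega$.

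If $z\in\Omega\cap B(z_i,\eta)$, then $\mu_i/2\le\mu(z)\le2\mu_i$ by \eqref{slow}. Comparing volumes of the disjoint boxes, we see that $z$ lies in $B(z_i,\eta)$ for at most $c$ indices $i$.

Take smooth functions $\psi_i$ that equal $1$ on $B(z_i,\eta/4)$, are supported in $B(z_i,\eta/2)$, and satisfy $|\partial^\gamma\psi_i|\le c\mu_i^{-\langle\gamma\rangle}$ for $|\gamma|\le4$. On $\Omega$, the functions $\phi_i:=\psi_i(\sum_j\psi_j^2)^{-1/2}$ obey the same estimates, and $\sum_i\phi_i^2=1$. On $\Omega\cap\supp\psi_i$, all coordinates of $y$ are at most $2\mu_i^2$, and therefore $[\phi_i]_{\mu_i}\le c$. We apply Lemma~\ref{ops}(a) to each $\phi_i^2F$, extend the coefficients $a$ by zero, and sum over $i$. This gives a $c$-representation of $F$ on $(-1,1)^k\times[0,1)^m$.
\end{proof}

From now on, $Q:=[0,1]^m$, and representations on subsets of $\R_+^m$ are understood with $k=0$.

\begin{corollary}\label{global}
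Let $V$ be an affine subspace of $\R^m$, and let $\F$ be a bounded subset of $C^\infty(\R^m)$ whose members are positive on $V\cap\R_+^m$. Then there is $A$ such that every $F\in\F$ is $A$-representable, relative to $V$, on a neighborhood of $Q$ in $\R_+^m$.
\end{corollary}

\begin{proof}
Near a point of $Q\setminus V$, the function $F$ is a null term as in Case 1, with an affine $\lambda$. Near a point of $Q\cap V$, we make the change of variables of Case 2 and use Theorem~\ref{fpthm} and Lemma~\ref{ops}(b). Finitely many of these neighborhoods cover $Q$. It remains to take a subordinate partition of unity of the form $\sum\phi_i^2=1$ and apply Lemma~\ref{ops}(a) with $\mu=1$.
\end{proof}

\section{Polynomial approximation: a Jackson type estimate}\label{jackson}

\subsection{Auxiliary results}

For a function $a$ on $Q$, we write $a^\circ(\theta):=a(\sin^2\theta_1,\dots,\sin^2\theta_m)$, $\theta\in\R^m$. Fix a real Schwartz function $\Psi$ on $\R^m$ that is even in each variable and whose Fourier transform equals $1$ near $0$ and vanishes outside $[-1,1]^m$. For $r\in\N$, the function
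\[
\theta\mapsto\int_{\R^m}a^\circ(\theta-\zeta/r)\Psi(\zeta)\,d\zeta
\]
is a trigonometric polynomial of degree at most $r$ in each variable, and it is even and $\pi$-periodic in each of them. Hence it equals $(J_ra)^\circ$ for an algebraic polynomial $J_ra$ of degree at most $r$ in each variable.

The integral of $\Psi$ is $1$, and its moments of positive order vanish. Taylor's formula therefore gives, for smooth $a$,
\begin{equation}\label{taylor}
|(a-J_ra)^\circ(\theta)|\le cr^{-4}\int_{\R^m}\int_0^1|D^4a^\circ(\theta-s\zeta/r)|\,|\zeta|^4|\Psi(\zeta)|\,ds\,d\zeta ,
\end{equation}
where $|D^j\cdot|$ is the largest modulus of a partial derivative of order $j$. In particular,
\begin{equation}\label{plain}
\|a-J_ra\|_Q\le cr^{-4}\|a\|_{C^4(Q)} .
\end{equation}

The second estimate in the next lemma takes the place of the doubling condition (compare \cite[(2.1)]{kop}).

\begin{lemma}\label{tempered}
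Let $a$ and $\lambda$ come from a term of scale $\sigma$ and size $A$ on a neighborhood of $Q$, and let $Z:=\{\theta:(\sin^2\theta_i)_{i=1}^m\in\supp a\}$. Then, with $c=c(A,m)$,
\[
|D^4a^\circ|\le c\,\sigma^{-4}\chi_Z
\]
and
\[
|\lambda^\circ(\theta)|\le c\left(1+\frac{|\theta-\theta'|}{\sigma}\right)^2,\qquad \theta\in\R^m,\ \theta'\in Z .
\]
\end{lemma}

\begin{proof}
By the chain rule, a fourth order derivative of $a^\circ$ is a sum of products of some $\partial^\beta a$ and derivatives of the functions $y_i=\sin^2\theta_i$. Each product has $\beta_i$ such factors for each $i$, and their orders add up to $4$. We have $|\partial^\beta a|\le A\prod_i\rho_\sigma(y_i)^{-\beta_i}$. A first derivative of $y_i$ is bounded by $2\sqrt{y_i}\le2\sigma^{-1}\rho_\sigma(y_i)$, and a derivative of order $l\ge2$ is bounded by $c\le c\sigma^{-l}\rho_\sigma(y_i)$. The first estimate follows.

Now let $y_i'=\sin^2\theta_i'$. Then $|\lambda(y')|\le A$, the constant $\partial_i\lambda$ has modulus at most $A/\rho_\sigma(y_i')$, and
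\[
|y_i-y_i'|\le2\sqrt{y_i'}\,|\theta_i-\theta_i'|+|\theta_i-\theta_i'|^2 .
\]
Since $\lambda$ is affine, this gives the second estimate.
\end{proof}

\subsection{Jackson type estimate}

\begin{theorem}\label{jthm}
Let $F$ be $A$-representable, relative to $V$, on a neighborhood of $Q$ in $\R_+^m$. For every $r\in\N$, there is a polynomial
\begin{equation}\label{Pr}
P_r=S_0+\sum_{i=1}^mS_iy_i+N_r
\end{equation}
such that the $S_i$ are sums of squares of degree at most $2mr$, the polynomial $N_r$ has degree at most $mr+1$ and vanishes on $V$, and
\[
\|F-P_r\|_Q\le c(A,m)\,r^{-4}.
\]
\end{theorem}

\begin{proof}
We discard the terms of scale $\sigma<1/r$. At any point, at most $A$ of them are nonzero, so their sum is bounded by $A^4r^{-4}$. In each remaining term, we replace $a$ by $J_ra$. The resulting sum $P_r$ has the form \eqref{Pr}.

Consider a term with $\sigma\ge1/r$. Put $\Delta:=(a-J_ra)^\circ$ and
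\[
\omega(\theta):=\int_{\R^m}\int_0^1\chi_Z(\theta-s\zeta/r)\,(1+|\zeta|)^6|\Psi(\zeta)|\,ds\,d\zeta .
\]
Since every point lies in at most $A$ of the sets $Z$, the sum of the functions $\omega$ over all terms is at most $c$.

If $\theta-s\zeta/r\in Z$, then Lemma~\ref{tempered} and $\sigma r\ge1$ give $|\lambda^\circ(\theta)|\le c(1+|\zeta|)^2$. Hence, by \eqref{taylor} and the first estimate of that lemma,
\[
|\Delta|+|\lambda^\circ\Delta|\le c(\sigma r)^{-4}\omega .
\]
In particular, $|\Delta|\le c$. The error in a null term is $\sigma^4|\lambda^\circ\Delta|$, and the error in a positive term is at most $\sigma^4|\lambda^\circ\Delta|(2A+|\Delta|)$. Both are bounded by $cr^{-4}\omega$, and summation over the terms finishes the proof.
\end{proof}

\section{Upper estimates}\label{uppersec}

\subsection{Certificates for bounded polynomials}

The error in Theorem~\ref{jthm} has to be absorbed with no loss in the degree. We do this with squared kernels, an idea used on the cube in \cite{gkv}. The lemma concerns the cube only, and we claim no priority for it (see \cite{opt}).

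\begin{lemma}\label{norm}
Let $p$ be a polynomial of degree at most $N\ge1$ in each of $m$ variables, with $\|p\|_Q\le1$. Then
\[
7^m+p=S_0+\sum_{i=1}^mS_i\,y_i(1-y_i),
\]
where the $S_i$ are sums of squares and every summand has degree at most $6mN$.
\end{lemma}

\begin{proof}
We pass to the variables $x_i=1-2y_i\in[-1,1]$, in which $y_i(1-y_i)=(1-x_i^2)/4$. Let $\nu$ be the Chebyshev probability measure on $[-1,1]$. In terms of the Chebyshev polynomials $T_j$, its reproducing kernel of degree $3N$ is
\[
\mathcal K(x,t):=1+2\sum_{j=1}^{3N}T_j(x)T_j(t).
\]
With $\Phi(\theta):=(2N+1)^{-1}\sum_{|j|\le N}e^{ij\theta}$, define
\[
\mathcal A(\cos\theta,\cos\varphi):=\Phi(\theta-\varphi)+\Phi(\theta+\varphi)-\Phi(\theta-\varphi)\Phi(\theta+\varphi).
\]
The right-hand side is even in $\theta$ and in $\varphi$, so $\mathcal A$ is a polynomial of degree at most $2N$ in each variable. As $\Phi(0)=1$, we have $\mathcal A(x,x)=1$. Moreover, $|\Phi|\le1$, and the mean of $\Phi^2$ is $1/(2N+1)$. Hence the sums of squares
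\[
s_1(x):=N\int\mathcal A(x,t)^2d\nu(t),\qquad s_2(x):=N^{-1}\int\mathcal K(x,t)^2d\nu(t)
\]
satisfy $s_1\le9N/(2N+1)\le7$ and $s_2\le(6N+1)/N\le7$ on $[-1,1]$.

For $x,t\in\R^m$, put $a:=N^{m/2}\prod_i\mathcal A(x_i,t_i)$ and $b:=N^{-m/2}\prod_i\mathcal K(x_i,t_i)$. The reproducing property, applied to $t\mapsto p(t)\prod_i\mathcal A(x_i,t_i)$, gives $p(x)=\int p(t)\,ab\,d\nu^m(t)$. Therefore,
\[
p(x)+\frac12\prod_is_1(x_i)+\frac12\prod_is_2(x_i)=\int\left(\frac{1+p(t)}4(a+b)^2+\frac{1-p(t)}4(a-b)^2\right)d\nu^m(t).
\]
The right-hand side has a positive semidefinite Gram matrix, so it is a sum of squares. Finally, for $s=s_1$ and $s=s_2$,
\[
7^m-\prod_{i=1}^ms(x_i)=\sum_{i=1}^m7^{m-i}\,(7-s(x_i))\prod_{j<i}s(x_j).
\]
By the Markov--Luk\'acs theorem \cite[Theorem 1.21.1]{sz}, $7-s(x)=S(x)+(1-x^2)S'(x)$, with sums of squares $S$, $S'$ and both summands of degree at most $6N$. Combining these identities proves the lemma.
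\end{proof}

\subsection{Proofs of Theorems~\ref{general} and \ref{main}(a)}

\begin{proof}[Proof of Theorem~\ref{general}]
We may assume that $f_{\min}=0$. Since $\M$ is Archimedean, an affine change of variables and multiplication of the constraints by positive constants ensure that all $x_i$, $1-x_i$, $1-\ell_i$ and $1-g_j$ belong to $\M$.

As in \cite{tt,hkvz}, we introduce new variables for the constraints. Let
\[
y=(x,s,t)\in\R^m,\qquad \Gamma(x):=(x,\ell(x),g(x)),\qquad V:=\{y:s=\ell(x)\}.
\]
Then $\Gamma_i\in\M$ and $1-\Gamma_i\in\M$ for each component of $\Gamma$, and hence
\begin{equation}\label{prod}
\Gamma_i(1-\Gamma_i)=\Gamma_i(1-\Gamma_i)^2+(1-\Gamma_i)\Gamma_i^2\in\M .
\end{equation}

We first construct $F,a_j,b_l\in C_c^\infty(\R^m)$ such that $F\ge0$ on $V\cap\R_+^m$ and
\begin{equation}\label{lift}
f(x)=F(y)+\sum_ja_j(y)\bigl(t_j-g_j(x)\bigr)+\sum_lb_l(y)h_l(x),\qquad y\in Q .
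\end{equation}
By a nonnegative partition of unity, it is enough to do this in a neighborhood of each point $y^0=(x^0,s^0,t^0)\in Q$.

If $y^0\notin V$, we take $F=f$. If one of the functions $t_j-g_j(x)$, $h_l(x)$ is nonzero at $y^0$, we take $F=0$ and divide $f$ by that function. In the remaining case, $y^0=\Gamma(x^0)$ and $x^0\in K$. If $f(x^0)>0$, we again take $F=f$.

Otherwise, $x^0$ is a minimizer, and so it is regular. Let $J:=\{j:g_j(x^0)=0\}$. By regularity, there is a linear map $L$ with the following two properties. The span of its components contains the linear parts of all $\ell_i$ that vanish at $x^0$, and
\[
\Theta(x):=(Lx,\,g_J(x),\,h(x))
\]
is a diffeomorphism of a neighborhood of $x^0$ onto an open subset of $\R^n$. Near $y^0$, put $\pi(y):=\Theta^{-1}(Lx,t_J,0)$ and $F:=f\circ\pi$.

Suppose that $y\in V\cap\R_+^m$ is close to $y^0$. Then $h(\pi(y))=0$, $g_J(\pi(y))=t_J\ge0$, and $\ell_i(\pi(y))=\ell_i(x)=s_i\ge0$ whenever $\ell_i(x^0)=0$. The other constraints stay positive, so $\pi(y)\in K$ and $F(y)\ge0$. Since $f(x)=(f\circ\Theta^{-1})(Lx,g_J(x),h(x))$, Taylor's formula for $f\circ\Theta^{-1}$ gives \eqref{lift} near $y^0$.

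If all points of $K$ are regular, we use this last construction for every $x^0\in K$. Then $F$, $a_j$ and $b_l$ depend linearly on $f$, and they stay bounded in $C^\infty(\R^m)$ when $f$ ranges over a bounded set of polynomials of degree at most $d$. All constants below are then uniform over such a set.

The functions $F+r^{-4}$, $r\in\N$, satisfy the assumptions of Corollary~\ref{global}. Let $P_r$ be the polynomial given by Theorem~\ref{jthm} for $F+r^{-4}$, and put
\[
p:=f(x)-P_r-\sum_j(J_ra_j)\bigl(t_j-g_j(x)\bigr)-\sum_l(J_rb_l)h_l(x).
\]
This is a polynomial in $y$ of degree at most $cr$. By \eqref{lift}, \eqref{plain} and Theorem~\ref{jthm}, we have $\|p\|_Q\le c_1r^{-4}$. Lemma~\ref{norm} thus expresses $p+7^mc_1r^{-4}$ through sums of squares and the polynomials $y_i(1-y_i)$, with degrees at most $cr$.

Now substitute $y=\Gamma(x)$. The differences $t_j-g_j(x)$ vanish identically, and so does the part $N_r$ of $P_r$, because $\Gamma(\R^n)\subset V$. Using $\Gamma_i\in\M$ and \eqref{prod}, whose certificates have fixed degrees, we obtain
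\[
f+7^mc_1r^{-4}\in\M_{c_2r},\qquad r\in\N,
\]
for some $c_2\in\N$. Since the sets $\M_r$ increase with $r$, both assertions follow (the second one by homogeneity in $f$).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose $R>0$ such that $K\subset[-R,R]^n$. By the affine form of Farkas' lemma, the functions $R\pm x_i$ are nonnegative combinations of $1,\ell_1,\dots,\ell_M$. The identity
\[
2R(R^2-x_i^2)=(R-x_i)(R+x_i)^2+(R+x_i)(R-x_i)^2
\]
shows that $\M$ is Archimedean. There are no constraints $g_j$ or $h_l$, so every point of $K$ is regular, and Theorem~\ref{general} applies.
\end{proof}

\section{A Bernstein type inequality and lower estimates}\label{lowersec}

The following lemma is a pointwise Bernstein inequality for the weight $(r^{-1}+|t|)^{-\kappa}$, in the spirit of \cite[Section 6]{kop}.

\begin{lemma}\label{bern}
Let $q$ be a trigonometric polynomial on $\R^k$ of degree at most $r$ in each variable, with values in a Euclidean space. Suppose that $|q(t)|\le B(r^{-1}+|t|)^\kappa$ for all $t\in\R^k$, where $\kappa\ge0$. Then
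\[
|\partial^\alpha q(t)|\le c(k,\kappa,\alpha)\,B\,r^{|\alpha|-\kappa},\qquad|t|\le2/r .
\]
\end{lemma}

\begin{proof}
Let $\Psi_1$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]^k$. Then $\partial^\alpha q(t)=r^{|\alpha|}\int q(t-\zeta/r)\,\partial^\alpha\Psi_1(\zeta)\,d\zeta$. For $|t|\le2/r$, we have $|q(t-\zeta/r)|\le Br^{-\kappa}(3+|\zeta|)^\kappa$, and the estimate follows.
\end{proof}

As Baldi and Slot \cite{bs} did on the cube, we test the hierarchy on a product of two constraints.

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $x^0$ be a relative interior point of a face of $K$ of dimension $\dim K-2$. This face lies in exactly two facets, which we may assume to be defined by $\ell_1$ and $\ell_2$. Put $f:=\ell_1\ell_2$, so that $f_{\min}=0$.

Choose vectors $v_1,v_2$ parallel to $K$ such that $\ell_i(x^0+v_j)$ equals $\delta>0$ for $i=j$ and $0$ for $i\ne j$ ($i,j=1,2$). We take them so short that
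\[
x(t):=x^0+v_1\sin^2t_1+v_2\sin^2t_2
\]
lies in $K$ for all $t\in\R^2$, and $\ell_i(x(t))\ge c>0$ whenever $\ell_i(x^0)>0$. If $\ell_i(x^0)=0$, then $\ell_i(x(t))$ is a nonnegative combination of $\sin^2t_1$ and $\sin^2t_2$.

Suppose that $f+\e\in\M_r$. Then $\e\ge0$, and we may assume that $\e\le r^{-4}$. Substituting $x(t)$ into the certificate, we get
\[
\delta^2\sin^2t_1\sin^2t_2+\e=\sum_j\omega_j(t)q_j(t)^2 .
\]
Here the $\omega_j$ lie between two positive constants that do not depend on $r$. Each $q_j$ is a trigonometric polynomial of degree at most $r$ in each variable, and it is a polynomial in $\sin^2t_1$, $\sin^2t_2$ multiplied by $1$, $\sin t_1$ or $\sin t_2$. In particular, the vector $q:=(q_j)$ satisfies $\partial_1\partial_2q(0)=0$.

Since $|q(t)|\le c(r^{-1}+|t|)^2$, Lemma~\ref{bern} shows that the third derivatives of $q$ are at most $cr$ for $|t|\le2/r$. Hence, for $0<s\le1/r$,
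\[
|q(s,s)-q(s,0)-q(0,s)+q(0,0)|=\left|\int_0^s\!\!\int_0^s\partial_1\partial_2q\,dt_1dt_2\right|\le crs^3 .
\]
On the coordinate axes $|q|\le c\sqrt\e$, whereas $|q(s,s)|\ge cs^2$. Thus
\[
s^2\le c_1(\sqrt\e+rs^3)
\]
for some $c_1\ge1$, and the choice $s=1/(2c_1r)$ gives $\e\ge cr^{-4}$.
\end{proof}

The last example shows that dependent nonlinear constraints cannot be treated like dependent affine ones. It is included only for this purpose; see \cite[Section 2.4]{opt} for related examples.

\begin{proposition}\label{example}
Write $x=(x',x_3)\in\R^3$, and let $a_1,a_2,a_3\in\R^2$ be the unit vectors with arguments $0$, $\pi/3$ and $2\pi/3$. Let $K$ be defined by
\[
g_j:=x_3-(a_j\cdot x')^2\ge0,\quad j=1,2,3,\qquad g_4:=1-|x|^2\ge0 .
\]
Then $f:=x_3-\frac34|x'|^2$ satisfies $f_{\min}-f_{(r)}\ge cr^{-2}$ for all $r\in\N$.
\end{proposition}

\begin{proof}
Since $\max_j(a_j\cdot x')^2\ge\frac34|x'|^2$, we have $f_{\min}=0$. Suppose that $f+\e=S_0+\sum_{j=1}^4S_jg_j\in\M_r$ with $0\le\e\le r^{-2}$, and substitute
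\[
x(t):=\Bigl(\tfrac13\sin t_1,\ \tfrac13\sin t_2,\ \tfrac19\sum_{i=1}^3\sin^2t_i\Bigr).
\]
Then $g_j\ge\frac19\sin^2t_3$ for $j=1,2,3$, $g_4\ge\frac23$, and $f\le c|t|^2$. Write $S_j(x(t))=|q_j(t)|^2$, where the vectors $q_j$ are even in $t_3$, and put $p_j:=q_j\sin t_3$ for $j=1,2,3$.

Lemma~\ref{bern} with $\kappa=1$ applies to $q_0$, $q_4$ and the $p_j$. For $|t|\le2/r$, their first derivatives are therefore $O(1)$ and their second derivatives are $O(r)$. Also, $q_j=\partial_3p_j$ on $\{t_3=0\}$ for $j=1,2,3$. Consequently, for these $j$ and $0<s\le1/r$, we have $q_j(0)=O(1)$,
\[
p_j(0,0,s)=sq_j(0)+O(rs^2),
\]
and both $q_j(s,0,0)$ and $q_j(0,s,0)$ equal $q_j(0)+O(rs)$. Since $q_0$ and $q_4$ are even in $t_3$ and are at most $\sqrt\e$ in norm at $0$, they are $O(\sqrt\e+rs^2)$ at $(0,0,s)$.

Put $\Lambda:=\sum_{j=1}^3|q_j(0)|^2$ and $\tau:=\e s^{-2}+rs$. The certificate at $t=(0,0,s)$ gives $\Lambda=1+O(\tau)$. On the other hand, adding the certificates at $t=(s,0,0)$ and $t=(0,s,0)$ and dropping the nonnegative summands $S_0$ and $S_4g_4$, we get $\Lambda\le\frac12+O(\tau)$. Hence $\tau\ge c_0$ for some $c_0\in(0,1)$, and $s=c_0/(2r)$ yields $\e\ge cr^{-2}$.
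\end{proof}

We end with a question that our method leaves open. Step 3 in the proof of Theorem~\ref{fpthm} relies on compactness, and so it gives no explicit value for the constant in \eqref{upper}. It would be interesting to know how this constant depends on the dimension and on the geometry of the polytope.

\end{document}
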